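\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{charter,amsmath,amssymb,amsthm,graphicx}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\parr}{\mathbin{\rotatebox[origin=c]{180}{$\&$}}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\inv}{{\downarrow}}
\newcommand{\Bool}{\mathbb{B}}

\title{\textbf{Cut elimination forces canonicity for MALL:\\ Uniqueness of slice nets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small\noindent
This paper proves that multiplicative-additive linear logic (MALL) has
just one non-degenerate notion of proof identity compatible with cut
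elimination. Take any congruence on proofs, stable under substitution,
in which cut is associative and unital, principal cuts reduce as usual,
and every proof equals a cut-free one. Nothing is assumed about how the
other cuts are eliminated, and no two logical rules are assumed to
commute. We show that \emph{every} rule commutation follows, including
the one which duplicates a subproof. If the congruence keeps the two
$\oplus$-rules apart, it is exactly equality of slice nets
(Hughes / van Glabbeek 2003).

The paper also answers questions left open with conflict nets (Hughes
2008): (1) conflict nets do not form a category, under any composition
whatsoever; (2) they have no associative cut elimination which is either
local or a strategy for Gentzen's procedure; (3) they do embed in a
category of nets, not all of them sequentializable; (4) correctness of
monomial nets (Girard 1996) is coNP-complete.
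\end{quotation}

\section{Introduction}

Girard's proof nets for multiplicative linear logic \cite{Gir87} do two
things at once. They identify proofs which differ in the order of their
rules, and they make cut elimination confluent. For the additives, these
two goals have been pursued as if they could be traded separately.

The difficulty shows up in a small example. Let
$D=(c_0\otimes\dual a)\oplus(c_1\otimes\dual a)$, and let $f$ be the
following proof of distributivity:
\begin{equation}\label{eq-dist}
\dfrac{
 \dfrac{\dfrac{\dual c_0,c_0\qquad \dual a,a}{\dual c_0,\;c_0\otimes\dual a,\;a}\;{\otimes}}
       {\dual c_0,\;D,\;a}\;{\oplus_0}
 \qquad\quad
 \dfrac{\dfrac{\dual c_1,c_1\qquad \dual a,a}{\dual c_1,\;c_1\otimes\dual a,\;a}\;{\otimes}}
       {\dual c_1,\;D,\;a}\;{\oplus_1}}
 {\dual c_0\with\dual c_1,\;D,\;a}\;{\with}
\end{equation}
Cut $f$ on $a$ against a mirror image of itself. Either $\with$-rule can
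swallow the opposite proof, and the two outcomes copy different axioms.

The \emph{slice nets} of Hughes and van Glabbeek \cite{HG05} identify the
two outcomes. They are invariant under all rule commutations and form a
category, but a slice net can be exponentially larger than its proof.
The \emph{conflict nets} of Hughes \cite{Hug08} have p-time (polynomial
time) translation, correctness and sequentialization. They achieve this
by giving up a single commutation, that of $\otimes$ over $\with$, which
copies a subproof. Hughes asked whether conflict nets have a confluent
cut elimination, and whether they can be arranged into a category.
Behind this lies a general question:
\begin{quote}
\emph{Is there any notion of MALL proof net, finer than slice nets, with
a well-behaved cut elimination?}
\end{quote}
We show that there is none, provided each net is the translation of a
proof. To cover every possible syntax, we work with the equivalence that
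normal forms induce on proofs. Call such an equivalence a \emph{theory}
if it is a congruence stable under substitution, cut is associative and
unital, principal cuts reduce as usual, and every class contains a
cut-free proof (Definition~\ref{def-theory}). A theory may dispose of the
remaining cuts in any way: it may copy, merge or rearrange subproofs. Our
results are as follows.
\begin{itemize}
\item[(1)] Every theory contains all rule commutations. Thus equality of
slice nets is the least theory (Theorem~\ref{thm-least}).
\item[(2)] It is the only theory which never confuses a left
$\oplus$-rule with a right one (Theorem~\ref{thm-unique}).
\item[(3)] The demand for cut-free representatives is essential. Conflict
nets embed in a category of \emph{shared nets} satisfying all the other
conditions (Theorem~\ref{thm-shared}).
\item[(4)] No category has formulas as objects and conflict nets as
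morphisms (Theorem~\ref{thm-nocat}).
\item[(5)] Giving up identities does not help. No associative composition
of conflict nets, invariant under renaming, is either local or a strategy
for Gentzen's procedure (Theorem~\ref{thm-noconf}).
\item[(6)] Correctness of Girard's monomial nets \cite{Gir96} is
coNP-complete (Theorem~\ref{thm-monomial}).
\end{itemize}
Some hypothesis is unavoidable in (5). One can always compute the slice
net of an entire proof and return a chosen conflict net above it, and
this one-step procedure is vacuously confluent.
Table~\ref{table-summary} updates the comparison made in \cite{Hug08}.

The heart of (1) is a counting argument. We use cuts to build a
$4\times4$ grid of proofs of one sequent. A cut-free proof of that
sequent has to commit to one of two last rules. One choice determines the
proof from its row, and the other from its column, so two of the sixteen
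proofs coincide. From this collision we extract a single commutation, and
from that commutation all the others.

\begin{table}[t]
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}\hline
 & \textbf{P-time} & \textbf{P-time} & \textbf{P-time} & \textbf{Associative}\\[-.6ex]
\textsl{Proof net} & \textbf{correctness} & \textbf{translation} & \textbf{cut elimination} & \textbf{cut elimination}\\\hline
Box \cite{Gir87} & yes & yes & no (Prop.~\ref{prop-parity}) & no (\S\ref{sec-conflict})\\
Monomial \cite{Gir96} & coNP-c.\ (Thm.~\ref{thm-monomial}) & yes & no (Prop.~\ref{prop-parity}) & see \cite{LM08}\\
Slice \cite{HG05} & yes & no & yes & yes\\
Conflict \cite{Hug08} & yes & yes & no (Prop.~\ref{prop-parity}) & no (\S\ref{sec-conflict})\\\hline
\end{tabular}
\end{center}
\caption{\label{table-summary}Proof nets for MALL. The negative entries
in the last column are meant in the sense of Section~\ref{sec-conflict}.}
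\vspace{1ex}\hrule
\end{table}

\paragraph*{Related work.}
It is known that if \emph{all} of Gentzen's steps are imposed as
equations, the resulting equality of cut-free proofs is rule commutation;
see Cockett and Pastro \cite{CP05} and Di Guardia and Laurent
\cite{DL24}. Those steps include raising a cut over a $\with$-rule, which
is the $\otimes/\with$ commutation in all but name. Here that step is a
conclusion. Van Glabbeek and Hughes \cite{GH16} proved that rule
commutation is equality of slice nets, and we rely on their theorem.
Hughes and Heijltjes \cite{HH16} developed conflict nets further, and
named their invariance property \emph{local canonicity}.

Tortora de Falco's multiboxes \cite{Tor03} give a procedure assigning a
unique cut-free net to each net. Our results do not exclude procedures
applied to a net as a whole. Laurent and Maieli \cite{LM08} obtained a
cut elimination for monomial nets by allowing more sharing than Girard
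did. Monomial nets fall outside (1), because the translation function
from proofs is not onto, and shared nets take the same way out.

The clash between two $\with$-rules is a relative of the Blass problem in
game semantics, as analysed by Abramsky \cite{Abr03}. Result (2) is a
B\"ohm-style separation theorem, in the spirit of the maximality theorems
of Do\v{s}en and Petri\'c \cite{DP04} and of Matsuoka's theorem for
intuitionistic multiplicative logic \cite{Mat07}.

\section{Preliminaries}

\subsection{MALL}

MALL is taken without units and without mix, but with cut. There is an
infinite supply of \defn{literals} $a,b,\ldots$, each with a dual
$\dual a\ne a$. Literals are \defn{independent} if no two are equal or
dual. Formulas are built with the \defn{positive} connectives
$\otimes,\oplus$ and the \defn{negative} connectives $\parr,\with$, and
$A^\perp$ is the de Morgan dual of $A$. As in \cite{GH16}, a sequent is
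an unordered forest of formulas, and occurrences are tracked through
rules. Figure~\ref{fig-rules} gives the rules together with our notation
for proofs. Cut is symmetric: $f*g$ and $g*f$ are the same proof. The
occurrences on which a rule acts will be clear from the context.

\begin{figure}[t]
\[
\dfrac{}{1_a:\ \dual a,a}\qquad\quad
\dfrac{f:\ \Gamma,A\qquad g:\ B,\Delta}{{\otimes}(f,g):\ \Gamma,A\otimes B,\Delta}\qquad\quad
\dfrac{f:\ \Gamma,A,B}{{\parr}f:\ \Gamma,A\parr B}
\]
\[
\dfrac{f:\ \Gamma,A\qquad g:\ A^\perp,\Delta}{f*g:\ \Gamma,\Delta}\qquad\quad
\dfrac{f:\ \Gamma,A_i}{{\oplus_i}f:\ \Gamma,A_0\oplus A_1}\qquad\quad
\dfrac{f:\ \Gamma,A\qquad g:\ \Gamma,B}{{\with}(f,g):\ \Gamma,A\with B}
\]
\caption{\label{fig-rules}The rules of MALL.}\vspace{1ex}\hrule
\end{figure}

The \defn{identity} $1_A=1_{A^\perp}$ is the proof of $A^\perp,A$ defined
from the axiom by
\[
1_{A\otimes B}={\parr}\tau,\quad \tau={\otimes}(1_A,1_B),
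\qquad\qquad
1_{A_0\oplus A_1}={\with}(\iota_0,\iota_1),\quad \iota_i={\oplus_i}1_{A_i}.
\]
A \defn{substitution} $\sigma$ maps literals to formulas, respecting
duality. It acts on proofs, replacing the axiom $1_a$ by $1_{a\sigma}$.
Note that $1_A\sigma=1_{A\sigma}$. A \defn{renaming} is a substitution
which permutes the literals.

Write $f:A\to B$ if $f$ proves $A^\perp,B$, and $A\vdash B$ if such an
$f$ exists. The cut of $f:A\to B$ and $g:B\to C$ is $f\seq g$. A
$\with$-rule is written $[f,g]$ when it acts on the source and
$\langle f,g\rangle$ when it acts on the target. The projection
$\pi_i:A_0\with A_1\to A_i$ is an injection $\iota_i$ read backwards. For
$f:A\to A'$ and $g:B\to B'$, the proofs
$f\otimes g:A\otimes B\to A'\otimes B'$ and
$f\parr g:A\parr B\to A'\parr B'$ each consist of a $\otimes$-rule on $f$
and $g$ followed by a $\parr$-rule.

The \defn{Gentzen steps} are the axiom step $f*1_a\leadsto f$, the
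\defn{key steps}
\[
{\otimes}(f,g)*{\parr}k\;\leadsto\; f*(g*k),
\qquad\qquad
{\oplus_i}f*{\with}(g_0,g_1)\;\leadsto\; f*g_i ,
\]
and the \defn{commutative steps}, which raise a cut over a rule that does
not introduce the cut formula. They reduce every proof to a cut-free one.

A leaf is \defn{exposed} if there is no $\oplus$ on its path to the root.
In a cut-free proof every exposed leaf reaches an axiom. Hence \emph{in a
provable sequent, the dual of every exposed leaf occurs}.

\subsection{Slice nets and conflict nets}

A \defn{link} joins two dual leaves, and a \defn{linking} is a set of
links. The \defn{slice net} $\theta(f)$ of a proof is a set of linkings
on its conclusion \cite{HG05}. An axiom gives one linking, of one link.
The $\parr$- and $\oplus$-rules change nothing, the $\with$-rule takes
the union of two sets of linkings, and the $\otimes$-rule takes all
unions $\lambda\cup\mu$ of a linking from each side. For a cut, say that
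$\lambda\in\theta(f)$ and $\mu\in\theta(g)$ \defn{match} if they touch
corresponding leaves in the two cut formulas. The maximal paths in
$\lambda\cup\mu$ then form a linking on the conclusion, and $\theta(f*g)$
is the set of these linkings.

Write $f\sim g$ if $f$ and $g$ prove the same sequent and
$\theta(f)=\theta(g)$. A \defn{valuation} of a sequent chooses one
argument of each $\with$. We use three known facts.
\begin{itemize}
\item[(F1)] Gentzen steps preserve $\theta$ \cite{HG05}.
\item[(F2)] For each valuation, exactly one linking of $\theta(f)$ avoids
all the arguments not chosen, and every linking of $\theta(f)$ arises in
this way \cite{HG05}.
\item[(F3)] Cut-free proofs satisfy $f\sim g$ iff they are related by
\defn{rule commutations}, that is, by transpositions of adjacent rules
acting on different formulas \cite[Thm.~1]{GH16}. These include
${\otimes}(g,{\with}(f_0,f_1))\leftrightarrow
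{\with}({\otimes}(g,f_0),{\otimes}(g,f_1))$.
\end{itemize}

The \defn{conflict net} of a cut-free proof has one link for each axiom
rule, so links may be parallel. Two links \defn{conflict} if their axioms
lie in opposite branches of a $\with$-rule. Nets are taken up to
isomorphism of their sets of links. By the sequentialization theorem of
\cite{Hug08}, every conflict net comes from a cut-free proof, so we shall
not need the correctness criterion.

\section{Theories}

\paragraph*{Informal definition.}
Suppose we have a notion of proof net, a translation function from
proofs, and a normalising and confluent cut elimination. Identify two
proofs when their nets have the same normal form. If translation proceeds
rule by rule, and reduction can be performed inside a subnet, we obtain a
congruence. If each normal form is the translation of a cut-free proof,
then each class has a cut-free member. A theory records these properties,
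and the most basic laws of cut.

\paragraph*{Formalisation.}
\begin{definition}\label{def-theory}
A \defn{theory} is an equivalence relation $\approx$ on the proofs of
each sequent, satisfying:
\begin{itemize}
\item \defn{Congruence.} Every rule, including cut, respects $\approx$.
\item \defn{Substitution.} If $f\approx g$ then $f\sigma\approx g\sigma$.
\item \defn{Associativity.} $(f*g)*k\approx f*(g*k)$ when both cuts are
on conclusions of $g$.
\item \defn{Identity.} $f*1_A\approx f$.
\item \defn{Key.} The two sides of each key step are equivalent.
\item \defn{Elimination.} Every proof is equivalent to a cut-free proof.
\end{itemize}
It is \defn{separated} if ${\oplus_0}f\approx{\oplus_1}g$ never holds for
two rules introducing the same $\oplus$.
\end{definition}

\begin{proposition}\label{prop-slice}
Equality of slice nets, $\sim$, is a separated theory.
\end{proposition}
\begin{proof}
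\emph{Congruence} holds by definition, and \emph{Key} and
\emph{Elimination} by (F1). Both sides of \emph{Associativity} consist of
the paths in matching triples of linkings. Each linking of $f$ matches
exactly one linking of $1_A$, which merely extends its links; this gives
\emph{Identity}. The linkings of $f\sigma$ arise from those of $f$ by
replacing each link on $\dual a,a$ with any linking of $1_{a\sigma}$;
this gives \emph{Substitution}. Finally, a linking of ${\oplus_i}f$
touches the $i$th argument of the $\oplus$ and not the other.
\end{proof}

\section{Cut elimination forces rule commutation}\label{sec-least}

Throughout this section we fix a theory, not necessarily separated, and
write it as $=$. By \emph{Associativity}, a tree of cuts can be bracketed
in any way.

\subsection{Positive rules and inversion}

The positive rules turn out to be cuts against fixed proofs.

\begin{lemma}\label{lem-positive}
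${\oplus_i}f=f*\iota_i$ and ${\otimes}(f,g)=f*(g*\tau)$. Hence the
positive rules commute with cut and with one another.
\end{lemma}
\begin{proof}
Cut the new formula against its identity, and apply \emph{Key}. The
commutations are then instances of \emph{Associativity}.
\end{proof}

Let $h$ prove $\Gamma,N$ with $N$ negative. The \defn{inversion} $h\inv$
of $h$ at $N$ is the pair $(h*\pi_0,\,h*\pi_1)$ if $N$ is a $\with$, and
the proof $h*\tau$ if $N$ is a $\parr$. By \emph{Key} and
\emph{Identity},
\[
{\with}(f_0,f_1)\inv=(f_0,f_1),\qquad\qquad({\parr}f)\inv=f .
\]
Call $h$ \defn{principal} at $N$ if it equals a proof whose last rule
introduces $N$. We shall make constant use of two observations.
\begin{itemize}
\item Two proofs which are principal at $N$, and have equal inversions
there, are equal.
\item If every cut-free proof of $\Gamma,N$ ends by introducing $N$, then
by \emph{Elimination} every proof of $\Gamma,N$ is principal at $N$.
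\end{itemize}
Our aim is to show that every proof is principal at every negative root.

\subsection{The grid}

\begin{lemma}[Grid]\label{lem-grid}
Let $X$ be positive and $Y$ negative, and let $h_{s,t}:X\to Y$ for
$s,t\in\{0,1\}^2$. Suppose the inversion of $h_{s,t}$ at $X^\perp$ does
not depend on $s$, and its inversion at $Y$ does not depend on $t$. Then
either $h_{s,t}=h_{s',t}$ for some $t$ and some $s\ne s'$, or
$h_{s,t}=h_{s,t'}$ for some $s$ and some $t\ne t'$.
\end{lemma}
\begin{proof}
By \emph{Elimination}, each of the sixteen proofs is principal at
$X^\perp$ or at $Y$. So at least eight are principal at the same root. If
that root is $X^\perp$, two of the eight have the same index $t$. They
have equal inversions at $X^\perp$, so they are equal. The other case is
symmetric.
\end{proof}

We apply this to the smallest commutation between a positive and a
negative rule. For a positive formula $P$ and any formula $C$, define
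\[
u_0,\,u_1\;:\;P\to P\oplus C
\]
as follows: $u_0=\iota_0$, and $u_1$ is obtained by inverting $u_0$ at
$P^\perp$ and then applying the rule for $P^\perp$. Thus $u_0$ ends with
the $\oplus$-rule, and $u_1$ with the negative rule. Read backwards,
these proofs are written
\[
v_0,\,v_1\;:\;N\with C\to N\qquad(N\text{ negative}),
\]
so that $v_0=\pi_0$. All four are stable under substitution. To prove
$u_0=u_1$ and $v_0=v_1$ for a given pair of dual connectives, it
therefore suffices to prove either equation for independent literals.

\begin{lemma}\label{lem-add}
If $P$ is a $\oplus$-formula then $u_0=u_1$. Equivalently, if $N$ is a
$\with$-formula then $v_0=v_1$.
\end{lemma}
\begin{proof}
Take independent literals $a_{ij},b_i,c_i,d_j$ for $i,j\in\{0,1\}$, and put
\begin{align*}
R_i&=a_{i0}\with a_{i1}, & X&=(R_0\with c_0)\oplus(R_1\with c_1),\\
S_j&=a_{0j}\oplus a_{1j}, & Y&=(S_0\oplus d_0)\with(S_1\oplus d_1).
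\end{align*}
Since $R_i\vdash a_{ij}\vdash S_j$, there is a proof
$m:R_0\oplus R_1\to S_0\with S_1$. Define
\[
h_{s,t}\;=\;[\,v_{t_0}\seq\iota_0,\;v_{t_1}\seq\iota_1\,]\;\seq\;m\;\seq\;
\langle\,\pi_0\seq u_{s_0},\;\pi_1\seq u_{s_1}\,\rangle\;:\;X\to Y .
\]

There is only one proof $k_i:R_i\to Y$, up to $=$. Indeed, neither
$a_{i0}$ nor $a_{i1}$ entails $Y$, so every such proof is principal at
$Y$. A cut-free proof $R_i\to S_j\oplus d_j$ consists of the axiom on
$a_{ij}$ and three $\oplus$-rules, whose order is immaterial by
Lemma~\ref{lem-positive}. So the inversion at $Y$ is unique too. Dually,
there is only one proof $l_j:X\to S_j$. Hence
\[
\iota_i\seq h_{s,t}=v_{t_i}\seq k_i,\qquad\qquad
h_{s,t}\seq\pi_j=l_j\seq u_{s_j},
\]
and Lemma~\ref{lem-grid} applies.

Suppose $h_{s,t}=h_{s',t}$ with $s_j\ne s'_j$. Then
$l_j\seq u_0=l_j\seq u_1$. Let $\sigma$ replace $a_{i0}$, $a_{i1}$ and
$c_i$ by $b_i$, for both values of $i$. Then $S_j\sigma=b_0\oplus b_1$,
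and there is a proof $e:b_0\oplus b_1\to X\sigma$. The only cut-free
proof $b_0\oplus b_1\to b_0\oplus b_1$ is the identity, so
$e\seq l_j\sigma=1$. Applying $\sigma$ to our equation and composing with
$e$ gives $u_0=u_1:b_0\oplus b_1\to(b_0\oplus b_1)\oplus d_j$.

Suppose instead $h_{s,t}=h_{s,t'}$ with $t_i\ne t'_i$. Then
$v_0\seq k_i=v_1\seq k_i$. Let $\sigma$ replace $a_{0j}$, $a_{1j}$ and
$d_j$ by $b_j$, for both values of $j$. Now
$Y\sigma\vdash b_0\with b_1=R_i\sigma$, and we cancel $k_i\sigma$ in the
same way to obtain $v_0=v_1$.
\end{proof}

\subsection{Padding}

To pass from one small commutation to arbitrary proofs, we enlarge a
sequent until its last rule is forced.

Let $h$ and $h'$ prove $\Gamma,N$, where $\Gamma=C_1,\ldots,C_n$ with
$n\ge1$, and $N=A\mathbin{\square}B$ with $\square\in\{\with,\parr\}$.
Choose independent literals $p_1,\ldots,p_n$ such that neither they nor
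their duals occur in $h$ or $h'$. Let $E_i=p_i$, except that
$E_1=p_1\otimes B^\perp$ when $\square$ is $\parr$. Put
\[
Q=\dual p_1\otimes\cdots\otimes\dual p_n,\qquad\qquad
\Gamma^+=C_1\oplus E_1,\;\ldots,\;C_n\oplus E_n .
\]
If the conclusion of a proof $k$ contains $\Gamma$, let $k^0$ be the
result of turning $\Gamma$ into $\Gamma^+$ by $\oplus_0$-rules. Likewise,
$k^1$ turns $E_1,\ldots,E_n$ into $\Gamma^+$ by $\oplus_1$-rules. By
Lemma~\ref{lem-positive}, these operations commute with cuts on other
formulas.

\begin{lemma}\label{lem-pad}
\textup{(a)} If $h^0=h'^{\,0}$ then $h=h'$.
\textup{(b)} Let $M$ be $A\with Q$ or $(A\with Q)\mathbin{\square}B$.
Every proof of\/ $\Gamma^+,M$ is principal at $M$.
\end{lemma}
\begin{proof}
(a) Let $\sigma$ replace each $p_i$ by $C_i$, except that it replaces
$p_1$ by $C_1\parr B$ when $\square$ is $\parr$. It fixes $h$ and $h'$,
and there are proofs $e_i:E_i\sigma\to C_i$. Cutting $h^0\sigma$ against
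all the $[1,e_i]$ returns $h$, by \emph{Key} and \emph{Identity}, and
similarly for $h'$.

(b) We show that a cut-free proof cannot end by introducing
$C_i\oplus E_i$. In the hypothesis of a $\oplus_0$-rule, the leaf
$\dual p_i$ of $M$ would be exposed, while $p_i$ would not occur. In the
hypothesis of a $\oplus_1$-rule, $p_i$ would be exposed. But $M$ entails
$A$ or $A\mathbin{\square}B$, so a cut would give a provable sequent in
which $p_i$ is exposed and $\dual p_i$ does not occur.
\end{proof}

\subsection{The with-rule}

\begin{proposition}\label{prop-with}
Every proof is principal at each of its $\with$-roots.
\end{proposition}
\begin{proof}
Let $h$ prove $\Gamma,N$ with $N=A\with B$. If $\Gamma$ is empty there is
only one possible last rule, so assume it is not. Let $h'$ be the
$\with$-rule applied to $h\inv$. Then $h'\inv=h\inv$, and we must show
$h=h'$.

Fix a proof $q$ of $E_1,\ldots,E_n,Q$. Consider the rebracketings
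\begin{align*}
r&=\langle\langle\pi_0\seq\pi_0,\;\pi_1\rangle,\;\pi_0\seq\pi_1\rangle
 &&:\;N\with Q\to(A\with Q)\with B,\\
r'&=\langle\pi_0\seq\pi_0,\;\pi_1\rangle
 &&:\;(A\with Q)\with B\to N .
\end{align*}
We claim $r\seq r'=\pi_0$. By \emph{Substitution} it is enough to check
this with independent literals in place of $A,B,Q$. There are then just
two cut-free proofs $N\with Q\to N$, equal to $v_0$ and $v_1$
respectively, and both equal $\pi_0$ by Lemma~\ref{lem-add}.

Put $k={\with}(h^0,q^1)*r$, a proof of $\Gamma^+,(A\with Q)\with B$, and
define $k'$ from $h'$ in the same way. By Lemma~\ref{lem-pad}(b), $k$ is
principal at $(A\with Q)\with B$, and $k*\pi_0$ is principal at
$A\with Q$. So $k$ is determined by the three proofs
\[
(k*\pi_0)*\pi_0=(h*\pi_0)^0,\qquad
(k*\pi_0)*\pi_1=q^1,\qquad
k*\pi_1=(h*\pi_1)^0 .
\]
These depend on $h$ only through $h\inv$. Therefore $k=k'$, and
\[
h^0={\with}(h^0,q^1)*\pi_0=k*r'=k'*r'=h'^{\,0}.
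\]
Lemma~\ref{lem-pad}(a) gives $h=h'$.
\end{proof}

\begin{corollary}\label{cor-with}
The $\with$-rule commutes with cut and with the $\otimes$-, $\oplus$- and
$\with$-rules. If a sequent has no $\parr$ and carries only one slice
net, then all its proofs are equal.
\end{corollary}
\begin{proof}
If $g$ is cut against the context, ${\with}(f_0,f_1)*g$ has inversion
$(f_0*g,\,f_1*g)$. By Proposition~\ref{prop-with} it equals
${\with}(f_0*g,f_1*g)$. The positive rules are cuts, by
Lemma~\ref{lem-positive}. Inversion is also a cut, so inversion at one
$\with$ passes through a rule for another. Hence the two sides of a
$\with/\with$ commutation have equal inversions, and are equal. The last
statement follows from \emph{Elimination} and (F3).
\end{proof}

\subsection{The par-rule}

We repeat the argument, with linear distributivity in the role of $m$.

\begin{lemma}\label{lem-mult}
If $P$ is a $\otimes$-formula then $u_0=u_1$. Equivalently, if $N$ is a
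$\parr$-formula then $v_0=v_1$.
\end{lemma}
\begin{proof}
Take independent literals $a,b,c,d,d'$, and put
\[
V=(a\parr b)\with d',\qquad X=(V\oplus V)\otimes c,\qquad
U=(b\otimes c)\oplus d,\qquad Y=a\parr(U\with U).
\]
Fix $m:(a\parr b)\otimes c\to a\parr(b\otimes c)$. Let
$\hat v_t=[v_{t_0},v_{t_1}]$ and $\hat u_s=\langle u_{s_0},u_{s_1}\rangle$,
and define
\[
h_{s,t}\;=\;(\hat v_t\otimes1_c)\;\seq\;m\;\seq\;(1_a\parr\hat u_s)\;:\;X\to Y .
\]

The sequent $\dual a\otimes\dual b,\ \dual c,\ Y$ has only one proof $k$,
up to $=$. Indeed, a final $\otimes$-rule would separate $\dual a$ or
$\dual b$ from $Y$, and so from its dual. Thus every proof is principal
at $Y$. The inversion proves $\dual a\otimes\dual b,\ \dual c,\ a,\
U\with U$, where each valuation admits only one linking, and
Corollary~\ref{cor-with} applies. Symmetrically, the sequent
$X^\perp,\ a,\ b\otimes c$ has only one proof $l$.

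By Lemma~\ref{lem-positive}, the inversion of $\hat v_t\otimes1_c$ at its
source is $\hat v_t*\tau$. So the inversion of $h_{s,t}$ at $X^\perp$ is
$\hat v_t*k$. Likewise its inversion at $Y$ is $l*\hat u_s$. By
Lemma~\ref{lem-grid}, followed by a projection or an injection,
\[
l*u_0=l*u_1\qquad\text{or}\qquad v_0*k=v_1*k .
\]

In the first case let $\sigma$ replace $a$ by $b\otimes\dual b$ and $d'$
by $b$. This fixes $u_0$ and $u_1$. Now $\dual a\sigma$ is provable and
$b\vdash V\sigma$, whence $b\otimes c\vdash X\sigma$. Cutting $l\sigma$
against proofs of $\dual a\sigma$ and $b\otimes c\to X\sigma$ gives a
proof $b\otimes c\to b\otimes c$. This equals the identity, the only
cut-free one. So $u_0=u_1$.

In the second case let $\sigma$ replace $c$ by $\dual b\parr b$ and $d$
by $b$. This fixes $v_0$ and $v_1$. Now $c\sigma$ is provable and
$U\sigma\vdash b$, whence $Y\sigma\vdash a\parr b$. Two cuts turn
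$k\sigma$ into the identity on $a\parr b$. So $v_0=v_1$.
\end{proof}

\begin{proposition}\label{prop-par}
Every proof is principal at each of its $\parr$-roots.
\end{proposition}
\begin{proof}
Let $h$ prove $\Gamma,N$ with $N=A\parr B$. As before we may assume that
$\Gamma$ is non-empty, and we must show that $h$ equals
$h'={\parr}(h\inv)$.

Fix a proof $q$ of $E_1,\ldots,E_n,Q,B$. Let $N^+=N\with(Q\parr B)$.
Inverting its two projections at their targets gives proofs $\pi_0\inv$
of $(N^+)^\perp,A,B$ and $\pi_1\inv$ of $(N^+)^\perp,Q,B$. Put
\[
r={\parr}\,{\with}(\pi_0\inv,\pi_1\inv):N^+\to(A\with Q)\parr B,\qquad
r'=\pi_0\parr1_B:(A\with Q)\parr B\to N .
\]
With independent literals in place of $A,B,Q$ there are just two cut-free
proofs $N^+\to N$, equal to $v_0$ and $v_1$. So $r\seq r'=\pi_0$, by
Lemma~\ref{lem-mult} and \emph{Substitution}.

Put $k={\with}(h^0,{\parr}q^1)*r$, and define $k'$ from $h'$ in the same
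way. By Lemma~\ref{lem-pad}(b), $k$ is determined by its inversion
$k\inv$, a proof of $\Gamma^+,A\with Q,B$. By
Proposition~\ref{prop-with}, $k\inv$ is in turn determined by
\[
k\inv*\pi_0=(h\inv)^0\qquad\text{and}\qquad k\inv*\pi_1=q^1 .
\]
Hence $k=k'$. So $h^0=k*r'=k'*r'=h'^{\,0}$, and $h=h'$ by
Lemma~\ref{lem-pad}(a).
\end{proof}

\subsection{The least theory}

\begin{theorem}[Canonicity]\label{thm-least}
Every theory contains all rule commutations and all Gentzen steps. Hence
$\sim$ is the least theory.
\end{theorem}
\begin{proof}
If $g$ is cut against the context, $({\parr}f)*g$ has inversion $f*g$, so
it equals ${\parr}(f*g)$ by Proposition~\ref{prop-par}. With
Lemma~\ref{lem-positive} and Corollary~\ref{cor-with}, every rule now
commutes with cut. Thus all Gentzen steps hold. In particular, inversion
at a $\parr$ passes through any rule acting elsewhere. So the two sides
of a commutation involving a $\parr$-rule have equal inversions at that
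$\parr$, and are equal. The other commutations were obtained above.

Suppose $f\sim g$, and reduce both by Gentzen steps to cut-free proofs
$f'$ and $g'$. Then $f'\sim g'$ by (F1), so $f'$ and $g'$ are related by
rule commutations, by (F3). Hence $f=f'=g'=g$.
\end{proof}

\paragraph*{Beyond MALL.}
Definition~\ref{def-theory} makes sense for propositional linear logic
with exponentials and multiplicative units, with the usual expanded
identities. Propositions~\ref{prop-with} and~\ref{prop-par} hold there
with the same proofs. Lemmas~\ref{lem-add} and~\ref{lem-mult} inspect
cut-free proofs of MALL sequents only. In Lemma~\ref{lem-pad}(b) every
root is a MALL connective, and no exponential lies below a leaf $p_i$ or
$\dual p_i$. So there too, every theory lets a $\with$-rule absorb any
proof cut or tensored against its context. We make no claim for the
additive units, since the $\top$-rule breaks the proof of
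Lemma~\ref{lem-pad}(b).

\section{Uniqueness}

We now show that a theory which identifies two different slice nets is
degenerate. The idea is to send one bit along a link, and to display that
bit in a new conclusion.

\begin{theorem}[Uniqueness]\label{thm-unique}
Equality of slice nets is the only separated theory.
\end{theorem}
\begin{proof}
Let $\approx$ be a theory other than $\sim$. By Theorem~\ref{thm-least}
there are proofs $f\approx g$ of some $\Gamma$ with $f\not\sim g$. By
(F2), some valuation $\nu$ selects different linkings
$\lambda\in\theta(f)$ and $\mu\in\theta(g)$. Exchanging $f$ and $g$ if
necessary, some link $\{x,y\}$ lies in $\lambda$ but not in $\mu$. Let
$x$ be labelled $a$, and $y$ be labelled $\dual a$. Let $\sigma$ replace
$a$ by $a\oplus a$, hence $\dual a$ by $\dual a\with\dual a$. Take a new
literal $w$, and put $W=\dual w\oplus\dual w$.

Consider the subformula occurrences $A$ of $\Gamma$ which do not lie in
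an argument discarded by $\nu$. For each we define a $\with$-free formula
$A'$ and a proof $T_A:A\sigma\to A'$. When $A$ contains $x$, the proof
$T_A$ has the extra conclusion $W$.
\begin{itemize}
\item \emph{$A$ is a leaf labelled $\dual a$.} Take $T_A=\pi_1$ if the
leaf is $y$, and $T_A=\pi_0$ otherwise.
\item \emph{$A$ is the leaf $x$.} Take
$T_A={\with}({\oplus_0}\tau,{\oplus_1}\tau)$, where $\tau$ proves
$\dual a,\ a\otimes w,\ \dual w$ and the $\oplus$-rules introduce $W$.
The conclusion is $\dual a\with\dual a,\ a\otimes w,\ W$.
\item \emph{$A$ is any other leaf.} Take $T_A=1_{A\sigma}$.
\item \emph{$A=A_0\otimes A_1$ or $A_0\parr A_1$.} Take
$T_{A_0}\otimes T_{A_1}$ or $T_{A_0}\parr T_{A_1}$, respectively.
\item \emph{$A=A_0\with A_1$.} Take $\pi_i\seq T_{A_i}$, where $\nu$
chooses $A_i$.
\item \emph{$A=A_0\oplus A_1$.} Take
$[T_{A_0}\seq\iota_0,\ T_{A_1}\seq\iota_1]$. If $A_i$ contains $x$, first
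replace $T_{A_{1-i}}$ by ${\otimes}(T_{A_{1-i}},{\oplus_0}1_w)$, which
has target $A'_{1-i}\otimes w$ and the extra conclusion $W$.
\end{itemize}
Let $K(f)$ be the result of cutting $f\sigma$ against $T_A$ for every
formula $A$ of $\Gamma$, and define $K(g)$ likewise. Then
$K(f)\approx K(g)$. Their conclusion has no $\with$, so each has a single
linking.

A linking of $f\sigma$ is a linking of $f$ together with a bit on each
link between $a$ and $\dual a$, saying which argument of $a\oplus a$ and
of $\dual a\with\dual a$ is used. To match linkings of all the $T_A$, the
underlying linking must be the one selected by $\nu$, and the bit must be
$1$ on a link at $y$ and $0$ on all others. The same holds for $g\sigma$.
The matching linkings touch the right argument of $W$ if $x$ is touched
with bit $1$, and the left argument otherwise. Hence the linking of
$K(f)$ touches the right argument of $W$, and that of $K(g)$ touches the
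left.

A cut-free proof of this sequent has no $\with$-rule. So it has just one
rule introducing $W$, which can be commuted to the bottom. By
Theorem~\ref{thm-least} there are $f'$ and $g'$ with
${\oplus_1}f'\approx K(f)\approx K(g)\approx{\oplus_0}g'$. Thus $\approx$
is not separated. Proposition~\ref{prop-slice} completes the proof.
\end{proof}

\section{Shared nets}\label{sec-shared}

This section shows that Theorem~\ref{thm-least} really is a consequence
of cut elimination: it fails if that one condition is dropped. At the
same time we obtain a category containing conflict nets, with a forgetful
functor to slice nets of the kind sought in \cite{Hug08}.

\begin{definition}
A \defn{shared net} on $\Gamma$ is a finite set $L$ of links on $\Gamma$,
possibly parallel, with a family of subsets of $L$ called \defn{slices}.
The slices cover $L$, none contains two parallel links, and their
underlying linkings form a slice net. Shared nets are taken up to
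isomorphism.
\end{definition}

The rules act on shared nets as follows. An axiom has one link and one
slice. The $\parr$- and $\oplus$-rules change nothing. The $\otimes$- and
$\with$-rules take the \emph{disjoint} union of the links. For $\otimes$
a slice is the union of a slice from each side, and for $\with$ it is a
slice from either side. In a cut, each matching pair of slices gives a
slice, consisting of its maximal paths. Two paths, arising from possibly
different pairs, are the same link iff they pass through the same
sequence of links.

\begin{theorem}\label{thm-shared}
Shared nets form a category, with a forgetful functor to slice nets.
Having the same shared net is a separated equivalence on proofs which
satisfies every condition of Definition~\ref{def-theory} except
\emph{Elimination}. On cut-free proofs it is equality of conflict nets.
\end{theorem}
\begin{proof}
Forgetting the difference between parallel links turns each operation
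into the corresponding one on slice nets. This gives the functor and
separation. \emph{Congruence} holds by construction.

A path of paths flattens to a path, from which it can be recovered. So
both sides of \emph{Associativity}, and both sides of the multiplicative
key step, consist of the paths in matching triples of slices. In the
additive key step no slice of $g_{1-i}$ is matched, so its links
disappear. The net of $1_A$ has exactly one link for each leaf of $A$.
Each slice of $f$ matches exactly one of its slices, and a link of $f$
extends to the same path in every slice containing it. This gives
\emph{Identity}.

For \emph{Substitution}, let $\sigma$ act on a shared net by replacing
each link on $\dual a,a$ with a fresh copy of the links of
$1_{a\sigma}$. A new slice is an old slice together with a slice of the
copy for each of its links. This action commutes with every rule. For
cut, the reason is that matching forces the same slice of $1_{a\sigma}$
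to be chosen all along a path.

In a cut-free proof the links are the axioms. By induction on the proof,
two links conflict iff they lie in no common slice, and the slices are
the maximal conflict-free sets. So the shared net and the conflict net
determine each other. Conflict nets distinguish the two sides of a
$\otimes/\with$ commutation, so \emph{Elimination} must fail, by
Theorem~\ref{thm-least}.
\end{proof}

\begin{lemma}\label{lem-nomerge}
A Gentzen step never decreases the number of links joining two given
leaves in the shared net of a proof.
\end{lemma}
\begin{proof}
The only step which changes the shared net is
${\with}(f_0,f_1)*g\leadsto{\with}(f_0*g,f_1*g)$. Identifying the two
copies of $g$ maps the new links to the old ones. This map preserves
endpoints, takes each slice bijectively to a slice, and reaches every
slice. Each rule turns such a map between hypotheses into such a map
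between conclusions. Since slices cover the links, these maps are
surjective.
\end{proof}

\section{Cut elimination for conflict nets}\label{sec-conflict}

By Theorem~\ref{thm-least}, equality of conflict nets is not the
restriction of any theory. For these particular nets much weaker
hypotheses already lead to a contradiction.

\subsection{No category}

\begin{theorem}\label{thm-nocat}
There is no category whose objects are the formulas and whose morphisms
$A\to B$ are the conflict nets on $A^\perp,B$.
\end{theorem}
\begin{proof}
Take independent literals $a,b,c,d$. Let $I=\dual d\parr d$, and
\[
A=a\oplus(b\oplus c),\qquad B=(a\oplus b)\oplus c,\qquad
C=a\oplus\bigl(I\otimes(b\oplus c)\bigr).
\]
A cut-free proof from $A$ or $B$ to $A$ or $B$ has exactly three axioms,
on $a$, $b$ and $c$, and they pairwise conflict. So these four hom-sets
are singletons. In any category, $A$ and $B$ would then be isomorphic,
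and would have equally many morphisms to $C$.

There is just one cut-free proof $B\to C$. Indeed, neither $B$ nor
$a\oplus b$ entails an argument of $C$, so both $\with$-rules come at the
bottom, and the rest is forced. But in a proof $A\to C$, the branch for
$b\oplus c$ may have its $\otimes$-rule below or above its $\with$-rule.
This gives two conflict nets, with one and two links on $I$,
respectively.
\end{proof}

\subsection{No associative composition}

A \defn{composition} assigns to conflict nets $f$ on $\Gamma,A$ and $g$
on $A^\perp,\Delta$ a conflict net $f*g=g*f$ on $\Gamma,\Delta$, and
commutes with renaming of literals. A normalising and confluent cut
elimination which ignores the names of literals defines a composition.
That composition is associative as soon as the steps on a net remain
available when the net is cut against another.

We consider two kinds of composition. Neither is required to have
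identities on compound formulas, or to respect substitution.
\begin{itemize}
\item A composition is \defn{local} if it satisfies the axiom step and
the additive key step, and commutes with $\otimes$- and $\oplus$-rules
that do not introduce the cut formula.
\item It is a \defn{Gentzen strategy} if $f*g$ is always the net of a
cut-free proof obtained by Gentzen steps from the cut of some
sequentializations of $f$ and $g$.
\end{itemize}
A local composition leaves alone whatever can be split off from the cut.
A Gentzen strategy is free to copy it.

\begin{theorem}\label{thm-noconf}
No associative composition of conflict nets is local, and none is a
Gentzen strategy.
\end{theorem}
\begin{proof}
Let $f={\with}(f_0,f_1)$ be the proof~(\ref{eq-dist}), and let
$X=\dual c_0\with\dual c_1$. Let $\rho$ be the renaming which exchanges
$a$ with $\dual a$, and each $c_i$ with a new literal $d_i$. We use the
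same letter for a cut-free proof and its net.

\emph{Local compositions.}
Put $g=f\rho$ and $h=f*g$, the cut being on $a$. Then $h\rho=g*f=h$. A
cut-free proof of $X,D,D\rho,X\rho$ cannot end with a $\oplus$-rule,
which would leave an exposed leaf without a dual. So a sequentialization
of $h$ ends with a $\with$-rule, and by symmetry we may take it to
introduce $X$. Say $h={\with}(h_0,h_1)$. Since the arguments of $X$ are
literals, locality and associativity give
\[
h_i\;=\;h*\pi_i\;=\;(f*\pi_i)*g\;=\;f_i*g\;=\;{\oplus_i}\,{\otimes}(1_{c_i},g).
\]
Thus $h$ has one link on $c_0$ and two on $d_0$. This contradicts
$h\rho=h$.

\emph{Gentzen strategies.}
Let $I=\dual b\parr b$ for a new literal $b$, let $e$ be its cut-free
proof, and let $Z=I\otimes(I\otimes D)$. Consider the proof
\[
F\;=\;{\otimes}\bigl(e,\;{\with}({\otimes}(e,f_0),\,{\otimes}(e,f_1))\bigr)
\qquad\text{of}\qquad X,\,Z,\,a .
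\]
Its net has one link on the outer $I$ and two on the inner $I$, and $F$
is the only sequentialization of that net. Put $G=F\rho$ and $H=F*G$, so
that again $H\rho=H$.

Gentzen steps on this atomic cut interleave the rules of $F$ and $G$. The
lowest rule of the result is the last rule of $F$ or of $G$. So the outer
$I$ of $Z$ or of $Z\rho$ carries a single link, and by symmetry both do.
Hence the two outer $\otimes$-rules are the two lowest rules. The next
step raises the cut over one of the $\with$-rules, and copies the rest of
the opposite proof. So one inner $I$ carries four links, one for each
valuation, and by symmetry both do.

In a cut against $\pi_0$ on $X$, Gentzen steps copy nothing but $\pi_0$,
and delete the branches for $\dual c_1$. Therefore $H*\pi_0$ has
\emph{one} link on the outer $I$ of $Z$, and \emph{two} on the inner $I$.

Let $z:Z\to Z$ exchange the two copies of $I$. The nets $F*\pi_0$ and
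$(F*\pi_0)*z$ are on a sequent without $\with$, and have the same linking
by (F1). So they are equal. By associativity,
\[
(H*\pi_0)*z\;=\;((F*\pi_0)*z)*G\;=\;(F*\pi_0)*G\;=\;H*\pi_0 .
\]
However, in the shared net of the cut of $H*\pi_0$ against $z$, the two
links on the inner $I$ become two links on the outer $I$. By
Lemma~\ref{lem-nomerge} the left-hand side has at least two links there.
The right-hand side has one.
\end{proof}

For box nets the first example suffices by itself. The outermost box of
$h$ belongs either to $X$ or to $X\rho$, so no composition of box nets
even commutes with renaming.

\section{Complexity}

\subsection{P-time cut elimination}

Mairson and Terui \cite{MT03} showed that comparing the normal forms of
MALL proofs is coNP-complete. Theorem~\ref{thm-unique} extends the
hardness to every separated theory. We include the short encoding, which
also gives an unconditional size bound. (The inefficiency of cut
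elimination for conflict nets has been noted before; see for instance
\cite{AM26}.)

\begin{proposition}\label{prop-parity}
\textup{(a)} Every separated theory is coNP-hard to decide.
\textup{(b)} There are proofs of size polynomial in $n$ such that every
cut-free box, monomial or conflict net with the same slice net has at
least $2^n$ axiom links.
\end{proposition}
\begin{proof}
Let $I=\dual b\parr b$ and $\Bool=I\oplus I$. We have
$I^{\otimes k}\vdash I^{\otimes l}$ for all $k,l\ge1$. So any gate with
$k\in\{1,2\}$ inputs and $l\in\{1,2\}$ outputs yields a proof
$\Bool^{\otimes k}\to\Bool^{\otimes l}$: branch on the inputs, then
inject the outputs. Composing gates, we turn a Boolean circuit into a
proof $f:\Bool^{\otimes n}\to\Bool$ of polynomial size. Its linking for a
valuation $\nu\in\{0,1\}^n$ touches the argument of the target given by
the value of the circuit at $\nu$.

(a) The circuit is unsatisfiable iff $f\sim f\seq[\iota_0,\iota_0]$. Now
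apply Theorem~\ref{thm-unique}.

(b) Take a circuit for parity. In each of the three kinds of net, the
valuations under which a given axiom link is present form a
subcube.\footnote{For a monomial net, give the same value to all
eigenvariables belonging to the same $\with$ of the sequent.} If the link
touches the target, parity is constant on that subcube, so the subcube
has at most one point. Each of the $2^n$ valuations needs such a link.
\end{proof}

Thus, unless $\mathrm{P}=\mathrm{NP}$, no notion of net inducing a
separated theory has p-time translation, normalisation and equality test
together.

\subsection{Correctness of monomial nets}

Whether correctness of monomial nets is p-time is listed as open in
\cite{Hug08}. Recall Girard's criterion \cite{Gir96}. A valuation of the
eigenvariables selects the links whose weights are true. A switching then
keeps one argument of each $\parr$, and joins the conclusion of each
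$\with$ to one formula depending on its eigenvariable. The structure is
correct if every graph so obtained is a tree.

\begin{theorem}\label{thm-monomial}
Correctness of monomial proof structures is coNP-complete. This holds
even without cuts, $\parr$ and $\oplus$, when every $\with$ is a root and
every weight has at most one variable.
\end{theorem}
\begin{proof}
A valuation and a switching witness incorrectness, so the problem is in
coNP.

Take a CNF formula with at least two clauses, all non-empty, and order
the clauses cyclically. Form a directed graph with a sink and one vertex
for each occurrence of a Boolean literal. Each vertex other than the sink
has two outgoing edges. Its \emph{true} edge leads to the first vertex of
the next clause. Its \emph{false} edge leads to the next vertex of its
own clause, or to the sink if there is none. An assignment selects one
edge at each such vertex. If it falsifies some clause then every vertex
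reaches the sink, and the selected edges form a tree. If it satisfies
every clause, they contain a cycle.

The conclusions of our structure are as follows.
\begin{itemize}
\item For each Boolean variable $p$, a formula $\dual b\with\dual b$ with
eigenvariable $p$.
\item For each vertex $x$, an iterated tensor $F_x$ with one leaf
$\dual a$ for each edge entering $x$. If $x$ is the sink, $F_x$ also has
one leaf $b$ for each variable. Otherwise it also has one leaf $a$.
\item For each vertex $x$ other than the sink, a \emph{spare} formula $a$.
\end{itemize}
Link the two leaves $\dual b$ of $p$ to the leaf $b$ of $p$, with weights
$p$ and $\neg p$. Let $x$ be an occurrence of the Boolean literal $\ell$.
Link the leaf $a$ of $F_x$ to the leaf $\dual a$ of its true edge with
weight $\ell$, and to that of its false edge with weight $\neg\ell$. Link
the spare $a$ of $x$ to the same two leaves, with the weights exchanged.
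All $\otimes$- and $\with$-links have weight $1$. The weights at each
leaf are disjoint and have the required sum. Girard's dependency
condition is trivial, because each $\with$ has weight $1$.

In any switching graph, the spare formulas and the $\with$-formulas lie
on pendant trees. Remove these, and contract each $F_x$ to a point. What
remains is the graph of selected edges. So the structure is correct iff
the CNF formula is unsatisfiable.
\end{proof}

\end{document}
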